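\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Homogeneous approximative absolute retracts]{Finite-dimensional homogeneous approximative absolute retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 54C55, 54F15; Secondary 55P55, 57P99}
\keywords{homogeneous continuum, Bing--Borsuk conjecture, approximative absolute retract, inverse limit}

\begin{abstract}
A compactum is an `approximative absolute retract' if it is a retract, up to an arbitrarily small error, of every metric space containing it. In 1965, Bing and Borsuk asked whether a finite-dimensional homogeneous compact absolute retract must be a point. We show that for approximative absolute retracts the answer is no, in every dimension $n\geq2$. Our $n$-dimensional example is locally $(n-2)$-connected and has the fixed point property, and each bijection between two of its finite subsets extends to a homeomorphism. One more degree of local connectivity would make it an absolute retract. More generally, every connected compact polyhedron of dimension less than $n$ has the shape of an $n$-dimensional homogeneous approximative absolute neighborhood retract.
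\end{abstract}
\maketitle

\section{Introduction}

A space $X$ is \emph{homogeneous} if its homeomorphism group acts transitively. A compactum $X$ is an \emph{approximative absolute retract (AAR)} if, whenever it lies in a metric space $E$, there are maps $E\rightarrow X$ whose restrictions to $X$ are arbitrarily close to the identity. It is an \emph{approximative absolute neighborhood retract (AANR)} if such maps can be defined on one fixed neighborhood of $X$.

The Hilbert cube is a homogeneous absolute retract (AR). The belief that nothing of the kind exists in finite dimensions is expressed by the following conjectures. The first goes back to Bing and Borsuk \cite{BB}; the second, which implies it, is due to Bryant \cite{Br2}.

\begin{conjecture}\label{AR-conj}
Every finite-dimensional homogeneous compact AR is a point.
\end{conjecture}

\begin{conjecture}\label{ENR-conj}
Every homogeneous euclidean neighborhood retract is a homology manifold.
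\end{conjecture}

Bing and Borsuk proved both statements in dimensions $\leq2$. Bredon \cite{Bre} and Bryant \cite{Br1} proved Conjecture \ref{ENR-conj} for spaces with finitely generated local homology, a result on which Guilbault's analysis of de Groot's absolute cones \cite{Gu} depends. Valov \cite{Va1} related Conjecture \ref{AR-conj} to the question of whether an $n$-dimensional homogeneous compact ANR must have non-trivial $n$-dimensional cohomology. See \cite{HR} and \cite{Va2} for surveys. The familiar finite-dimensional homogeneous continua that are not ANRs lie far from a counterexample. For instance, the Menger compacta \cite{Be} are highly connected but have infinitely generated cohomology, while the pseudo-arc is acyclic but contains no arc.

In this paper we show that both conjectures fail, in every dimension $n\geq2$, when retracts are replaced by approximative retracts. We construct an $n$-dimensional homogeneous continuum that admits retractions, arbitrarily close to the identity, onto contractible polyhedra. It is an AAR, and it is an absolute extensor for spaces of dimension $\leq n-1$. We know of no earlier non-degenerate finite-dimensional homogeneous AAR. We also show that every connected compact polyhedron of dimension $<n$ has the shape of an $n$-dimensional homogeneous AANR, so no form of Poincar\'e duality survives. The precise statements are Theorem \ref{main} and Corollary \ref{AAR}.

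We do not settle the conjectures themselves. Our examples are locally $(n-2)$-connected but not locally $(n-1)$-connected, so they are not ANRs. That single degree is all that separates the AAR examples from counterexamples to Conjecture \ref{AR-conj}, and for $n=2$ the theorem of Bing and Borsuk shows that it cannot be gained.

The construction follows the pattern of the projective Fra\"iss\'e limits of Irwin and Solecki \cite{IS}, used for the Menger curve in \cite{PS} and put in approximate form in \cite{BK}. The main new ingredients are Propositions \ref{reduction} and \ref{move}. The first produces highly connected maps without changing the homotopy type of the domain or raising its dimension above $n$. The second moves an arbitrary point, even one in the interior of an $n$-cell.

\section{Definitions, notation, and terminology}

Throughout the paper we fix an integer $n\geq2$ and a connected compact polyhedron $T$ with $\dim T\leq n-1$. We write $I=[0,1]$.

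\subsection{Approximative retracts and homogeneity}

The definitions of AAR and AANR given above are those of Noguchi \cite{No}; the neighborhood is not allowed to depend on the error. A space is $LC^{r}$, or \emph{locally $r$-connected}, if each neighborhood $U$ of a point contains a neighborhood $V$ of that point such that all maps $S^{j}\rightarrow V$ with $j\leq r$ are null-homotopic in $U$. A space is \emph{strongly $k$-homogeneous} if each bijection between two of its $k$-element subsets extends to a homeomorphism. An \emph{$\varepsilon$-homeomorphism} is one that moves each point less than $\varepsilon$.

\subsection{Connective maps}

All polyhedra are compact. A \emph{complex} is a polyhedron with a specified triangulation, and simplices are closed. The \emph{carrier} of a point is the smallest simplex containing it. A complex is \emph{flag} if each set of pairwise adjacent vertices spans a simplex; barycentric subdivisions are flag.

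An $r$-connected space is non-empty by convention. A map is \emph{$r$-connected} if, for all base points, it is bijective on $\pi_{j}$ for $j<r$ and surjective on $\pi_{r}$.

\begin{lemma}\label{gluing}
Let $K$ be a complex. Suppose polyhedra $A$ and $B$ are covered by subpolyhedra $A_{\sigma}$ and $B_{\sigma}$, indexed by the simplices of $K$, with $A_{\sigma}\cap A_{\tau}=A_{\sigma\cap\tau}$ and $B_{\sigma}\cap B_{\tau}=B_{\sigma\cap\tau}$ (where $A_{\varnothing}=B_{\varnothing}=\varnothing$). If $\varphi:A\rightarrow B$ restricts to an $r$-connected map $A_{\sigma}\rightarrow B_{\sigma}$ for each $\sigma$, then $\varphi$ is $r$-connected.

\begin{proof}
A map between unions of two subpolyhedra is $r$-connected if it is $r$-connected on each piece and on their intersection \cite[Th.~6.7.9]{tD}. Induct on the number of simplices, writing $K=K'\cup\sigma$ with $K'\cap\sigma=\partial\sigma$.
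\end{proof}
\end{lemma}

Call a PL map $f$ from a polyhedron to a complex $K$ \emph{connective} if $f^{-1}(\sigma)$ is $(n-2)$-connected for every simplex $\sigma$ of $K$.

\begin{lemma}\label{connective}
Let $f$ be a PL map from a polyhedron to a complex $K$.
\begin{enumerate}
\item If $f$ is connective and $J$ is a subcomplex of $K$, then $f^{-1}(J)\rightarrow J$ is $(n-1)$-connected. In particular, $f^{-1}(J)$ is connected, or $(n-2)$-connected, whenever $J$ is.
\item If every point-inverse of $f$ is $(n-2)$-connected, then $f$ is connective.
\end{enumerate}

\begin{proof}
Assertion 1) follows from Lemma \ref{gluing}. For 2), apply Smale's theorem \cite{Sm} over each simplex. For PL maps of polyhedra it says that a map with $r$-connected point-inverses is $(r+1)$-connected.
\end{proof}
\end{lemma}

\subsection{Models and morphisms}

A \emph{model} is a flag complex of dimension $\leq n$ that is homotopy equivalent to $T$. We give each model the path metric $d$ in which its simplices are regular with unit edges. The distance between two maps is the supremum of the distances between their values.

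A \emph{morphism} is a map $f:L\rightarrow K$ of models such that
\begin{enumerate}
\item[(M1)] $f$ takes each simplex linearly into a simplex, and is $\frac12$-Lipschitz,
\item[(M2)] $f$ is connective, and
\item[(M3)] $f$ is a homotopy equivalence and has a PL section, i.e., a PL map $s$ with $fs=\mathrm{id}_{K}$.
\end{enumerate}
By (M1), preimages of subcomplexes are subcomplexes. So, by Lemma \ref{connective}, a composition of morphisms is a morphism.

Only (M1) refers to the triangulation of the domain. For finitely many PL maps with a common domain, it can be arranged, with as small a Lipschitz constant as we wish, by triangulating the domain suitably and subdividing barycentrically many times.

\section{Generic inverse limits}

Our first proposition is the source of all the morphisms we will need.

\begin{proposition}\label{reduction}
Let $R$ be a complex, $G$ a connected polyhedron of dimension $\leq n$, and $\varphi:G\rightarrow R$ an $(n-1)$-connected PL map. Then there are a polyhedron $W\supseteq G$ of dimension $\leq n$ and a connective map $h:W\rightarrow R$ extending $\varphi$, such that $G\hookrightarrow W$ is a homotopy equivalence.

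\begin{proof}
Triangulate $G$ so that $\varphi$ is simplicial into a subdivision $R'$ of $R$. Let $W_{0}$ be the union of $G$ with the simplicial mapping cylinder of the restriction of $\varphi$ to the $(n-2)$-skeleton of $G$, viewed as a map into the $(n-1)$-skeleton of $R'$. Extend $\varphi$ to $h:W_{0}\rightarrow R$ by the mapping cylinder retraction.

For a simplex $\sigma$ of $R$, the set $h^{-1}(\sigma)$ is obtained by attaching cells of dimension $\geq n-1$ to a space that deformation retracts to the $(n-1)$-skeleton of the subdivided $\sigma$. Thus $h$ is connective, and hence $(n-1)$-connected. Fix a vertex $w_{0}$ of $G$ as base point, and let
\[
\mathcal{K}=\ker\left(h_{\ast}:\pi_{n-1}(W_{0},w_{0})\rightarrow\pi_{n-1}(R,h(w_{0}))\right).
\]

We will enlarge the domain of $h$ in two ways.
\begin{itemize}
\item We may wedge on an $(n-1)$-sphere at a point $w$, sending the sphere to $h(w)$.
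\item We may attach an $n$-cell along a PL map into $h^{-1}(\sigma)$, extending $h$ by coning to the barycenter of $\sigma$. If the attaching map lies in a single point-inverse, we may instead extend $h$ as a constant.
\end{itemize}
In each case, the preimage of any simplex either is unchanged or acquires the whole new cell. So $h$ remains connective. (To stay in the PL category, attach a cell by adding the simplicial mapping cylinder of its attaching map and coning off the free end. Extend $h$ over the cylinder by the retraction; the cylinder does not affect the homotopy type of the preimage of any simplex.)\medskip

\noindent\textsc{Claim 1.} \emph{After wedging finitely many spheres onto $W_{0}$, there are $z_{1},\dots,z_{r}\in\mathcal{K}$ such that $G$ is a deformation retract of the space obtained by attaching $n$-cells to $W_{0}$ along the $z_{i}$.}

The relative cells of $(W_{0},G)$ have dimension $\leq n-1$. If $n=2$, then $W_{0}$ is homotopy equivalent, rel $G$, to the wedge of $G$ with circles $x_{1},\dots,x_{r}$. Since $\varphi$ is onto on $\pi_{1}$, there are loops $y_{i}$ in $G$ with $x_{i}y_{i}^{-1}\in\mathcal{K}$. Take $z_{i}=x_{i}y_{i}^{-1}$.

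Suppose $n\geq3$. Since $\varphi$ and $h$ are both $(n-1)$-connected, $G\hookrightarrow W_{0}$ is bijective on $\pi_{j}$ for $j\leq n-2$. Hence $\pi_{n-1}(W_{0})\rightarrow\pi_{n-1}(W_{0},G)$ is onto. By the Hurewicz Theorem, its target is the only non-trivial homology group of the pair of universal covers. This group lies in the top dimension of a finite free $\mathbb{Z}[\pi_{1}G]$-chain complex, so it is finitely generated and stably free. Wedge on spheres to make it free, and lift a basis to $\pi_{n-1}(W_{0})$. As $\varphi$ is onto on $\pi_{n-1}$, the lifts can be corrected by elements of $\pi_{n-1}(G)$ so as to lie in $\mathcal{K}$. Attaching $n$-cells along them kills the relative homology of the universal covers, and Whitehead's theorem gives the claim.\medskip

Attaching these cells in an arbitrary manner could destroy connectivity of the preimages. We therefore first move each $z_{i}$ into a single point-inverse.\medskip

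\noindent\textsc{Claim 2.} \emph{$\mathcal{K}$ is generated by the classes $\gamma\cdot c$, where $\sigma$ is a simplex of $R$, $c\in\pi_{n-1}(h^{-1}(\sigma),w)$, and $\gamma$ is a path from $w_{0}$ to $w$.}

For every $\sigma$, temporarily attach $n$-cells along a finite generating set of $\pi_{n-1}(h^{-1}(\sigma))$, extending $h$ as above. The preimages of simplices become $(n-1)$-connected. By Lemma \ref{gluing} the extended map is $n$-connected, so it is injective on $\pi_{n-1}$. Thus $\mathcal{K}$ is exactly the subgroup killed by these cells, and the claim follows.\medskip

Given $c\in\pi_{n-1}(h^{-1}(\sigma),w)$, we may wedge a new sphere $e$ at $w$ and then attach an $n$-cell, over $\sigma$, along $ec^{-1}$. Call this an \emph{expansion}. It does not change the homotopy type of the domain. Afterwards $c$ is homotopic to $e$, which lies in the point-inverse containing $w$.

Now consider a class $\gamma\cdot c$ as in Claim 2. After a homotopy, $\gamma=\gamma_{1}\cdots\gamma_{m}$, where $\gamma_{j}$ runs from $w_{j-1}$ to $w_{j}$ in the preimage of a simplex $\sigma_{j}$, and $w_{m}=w$. One expansion replaces $c$ by a sphere $e_{m}$ in the point-inverse containing $w_{m}$. Then $\gamma_{m}\cdot e_{m}$ is a class in $h^{-1}(\sigma_{m})$ based at $w_{m-1}$. A second expansion replaces it by a sphere $e_{m-1}$ in the point-inverse containing $w_{m-1}$. Continuing, we represent $\gamma\cdot c$ in $h^{-1}(h(w_{0}))$.

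By Claim 2, finitely many expansions allow us to represent all the $z_{i}$ in $h^{-1}(h(w_{0}))$. Attach $n$-cells along these representatives and send them to $h(w_{0})$. The resulting map is connective, and by Claim 1 its domain $W$ deformation retracts to $G$.
\end{proof}
\end{proposition}

\begin{corollary}\label{realize}
Let $\varphi:G\rightarrow R$ be an $(n-1)$-connected PL map of polyhedra, with $\dim G\leq n$. For $i=1,2$, let $f_{i}:R\rightarrow L_{i}$ be a connective map to a model, such that $f_{i}\varphi$ is a homotopy equivalence with a PL section. Then there are a model $W$ and a map $h:W\rightarrow R$ for which $f_{1}h$ and $f_{2}h$ are morphisms.

\begin{proof}
Triangulate $R$ so that the preimages of simplices under both $f_{i}$ are subcomplexes, and apply Proposition \ref{reduction}. Lemma \ref{connective} gives (M2), and (M3) holds because $G$ is a deformation retract of $W$. Triangulate $W$ to obtain (M1).
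\end{proof}
\end{corollary}

\begin{proposition}\label{amalgam}
For any morphisms $f_{1}:L_{1}\rightarrow K$ and $f_{2}:L_{2}\rightarrow K$, there are a model $W$ and morphisms $g_{i}:W\rightarrow L_{i}$ such that, for each $w\in W$, the points $f_{1}g_{1}(w)$ and $f_{2}g_{2}(w)$ lie in a common simplex of $K$.

\begin{proof}
For each simplex $\sigma$ of $K$, put $R_{\sigma}=f_{1}^{-1}(\sigma)\times f_{2}^{-1}(\sigma)$, and let $R=\bigcup_{\sigma}R_{\sigma}\subseteq L_{1}\times L_{2}$. The point-inverse of $x$ under the projection $R\rightarrow L_{1}$ is the preimage, under $f_{2}$, of the closed star of the carrier of $f_{1}(x)$. That star is contractible. So by Lemma \ref{connective} this projection is connective, and likewise $R\rightarrow L_{2}$.

Choose PL sections $s_{i}$ of $f_{i}$, and let
\[
G=\left\{(x,s_{2}f_{1}(x))\mid x\in L_{1}\right\}\cup\left\{(s_{1}f_{2}(y),y)\mid y\in L_{2}\right\}\subseteq R.
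\]
This is the union of copies of $L_{1}$ and $L_{2}$ along a copy of $K$ that is a deformation retract of each. Hence $\dim G\leq n$, and both projections $G\rightarrow L_{i}$ are homotopy equivalences with PL sections.

The set $G\cap R_{\sigma}$ is the union of copies of $f_{1}^{-1}(\sigma)$ and $f_{2}^{-1}(\sigma)$ along a copy of $\sigma$. So it is $(n-2)$-connected, as is $R_{\sigma}$. On each of the two copies, the other coordinate stays in the contractible set $s_{2}(\sigma)$ or $s_{1}(\sigma)$. Thus the two copies carry the two factors of
\[
\pi_{n-1}(R_{\sigma})=\pi_{n-1}(f_{1}^{-1}(\sigma))\times\pi_{n-1}(f_{2}^{-1}(\sigma)),
\]
and $G\cap R_{\sigma}\hookrightarrow R_{\sigma}$ is $(n-1)$-connected. By Lemma \ref{gluing}, so is $G\hookrightarrow R$. Now apply Corollary \ref{realize}.
\end{proof}
\end{proposition}

We can now define our space. Let $K_{1}$ be a model obtained from $T$ by attaching an $n$-simplex $\Delta$ at a vertex. We will extend it to an inverse sequence of models and morphisms
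\[
K_{1}\longleftarrow K_{2}\longleftarrow K_{3}\longleftarrow\cdots
\]
with limit $X$. Write $p_{ij}:K_{j}\rightarrow K_{i}$ and $p_{i}:X\rightarrow K_{i}$ for the natural maps; they are surjective. A \emph{projection} is a map $X\rightarrow K$ of the form $gp_{i}$, where $g:K_{i}\rightarrow K$ is a morphism. Each $p_{i}=p_{i,i+1}p_{i+1}$ is a projection, and a projection followed by a morphism is a projection.

\begin{proposition}\label{generic}
The sequence can be chosen so that, for every projection $a:X\rightarrow K$ and every morphism $f:L\rightarrow K$, there is a projection $b:X\rightarrow L$ with $d(fb,a)\leq1$.

\begin{proof}
Define the \emph{type} of a morphism $f:L\rightarrow K$ to be the family of subcomplexes $f^{-1}(\sigma)$. The type determines the carrier of $f(x)$ for every $x$. A \emph{task} consists of an index $i$, models $K$ and $L$, and the types of morphisms $g:K_{i}\rightarrow K$ and $f:L\rightarrow K$. Up to isomorphism, each $K_{i}$ gives rise to countably many tasks. So we may schedule them, as the sequence is built, in such a way that each is treated at some step $j\geq i$.

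To treat a task at step $j$, choose $g$ and $f$ of the given types and apply Proposition \ref{amalgam} to $gp_{ij}$ and $f$. Let $K_{j+1}$ be the resulting model, with morphisms $p_{j,j+1}:K_{j+1}\rightarrow K_{j}$ and $e:K_{j+1}\rightarrow L$. At each point of $X$, the values of $fep_{j+1}$ and $gp_{i}$ lie in a common simplex. This remains true for all $f$ and $g$ of the same types, and simplices have diameter $\leq1$.
\end{proof}
\end{proposition}

Fix such a sequence, and a metric $\dist$ on the continuum $X$. For $x,y\in X$, put $d_{i}(x,y)=d(p_{i}(x),p_{i}(y))$. Since $p_{ij}$ is $2^{i-j}$-Lipschitz, we have the following.
\begin{equation}\label{small}
\text{Given }C,\varepsilon>0\text{, for all large }i:\quad d_{i}(x,y)\leq C\ \Longrightarrow\ \dist(x,y)<\varepsilon.
\end{equation}

The next proposition supplies homeomorphisms of $X$. Its proof is the usual approximate intertwining of inverse sequences; compare \cite{Mio}.

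\begin{proposition}\label{conjugate}
For any projections $a,b:X\rightarrow K$, there is a homeomorphism $h:X\rightarrow X$ with $d(bh,a)\leq2$.

\begin{proof}
Write $b=e_{0}p_{i_{1}}$, with $e_{0}$ a morphism. Repeated use of Proposition \ref{generic} gives indices $i_{1}<i_{2}<\cdots$ and morphisms $e_{m}:K_{i_{m+1}}\rightarrow K_{i_{m}}$ such that the projections $u_{m}=e_{m}p_{i_{m+1}}$ satisfy
\[
d(e_{0}u_{1},a)\leq1\qquad\text{and}\qquad d(e_{m}u_{m+1},p_{i_{m}})\leq1\quad(m\geq1).
\]
Since $p_{i_{m+2}}$ is onto, $d(e_{m}e_{m+1},p_{i_{m}i_{m+2}})\leq1$. Therefore
\[
d(p_{i_{m}i_{m+2}}u_{m+2},u_{m})\leq1+d(e_{m}e_{m+1}u_{m+2},e_{m}p_{i_{m+1}})\leq\tfrac32.
\]
The maps $p_{i_{m}i_{m+2}}$ are $\frac14$-Lipschitz. So, for each $l$, the maps $p_{l\,i_{m}}u_{m}$ converge uniformly as $m\rightarrow\infty$ through odd values. The limits define a map $h:X\rightarrow X$ with
\[
d(p_{i_{m}}h,u_{m})\leq\tfrac32\left(1+\tfrac14+\tfrac1{16}+\cdots\right)=2\qquad(m\text{ odd}).
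\]
Even values of $m$ define a map $h'$ with the corresponding property.

For even $m$, the successive maps in the list
\[
p_{i_{m}}h'h,\qquad e_{m}p_{i_{m+1}}h,\qquad e_{m}u_{m+1},\qquad p_{i_{m}}
\]
are within $2$, $1$ and $1$ of each other. By (\ref{small}), $h'h=\mathrm{id}$. Similarly $hh'=\mathrm{id}$. Lastly, $d(bh,a)\leq d(e_{0}p_{i_{1}}h,e_{0}u_{1})+1\leq2$.
\end{proof}
\end{proposition}

Choose a PL section of each $p_{j,j+1}$. These sections embed each $K_{j}$ in all later models, and they define embeddings $\iota_{j}:K_{j}\rightarrow X$ with $p_{j}\iota_{j}=\mathrm{id}$. The images $P_{j}=\iota_{j}(K_{j})$ increase with $j$. In this way we view $T$ as a deformation retract of every $K_{j}$ and every $P_{j}$.

The following lemma is the only place where the hypothesis $\dim T\leq n-1$ is used in full.

\begin{lemma}\label{double}
Let $K=K_{j}$, and triangulate $K\times I$ so that each $\sigma\times I$ is a subcomplex. Then there are a model $D$, a connective map $q=(q_{1},q_{2}):D\rightarrow K\times I$ with $q_{1}$ a morphism, and PL maps $s_{0},s_{1}:K\rightarrow D$ with $qs_{t}(u)=(u,t)$.

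\begin{proof}
The polyhedron $G=(K\times\{0,1\})\cup(T\times I)$ has dimension $\leq n$, and $G\hookrightarrow K\times I$ is a homotopy equivalence. Apply Proposition \ref{reduction}.
\end{proof}
\end{lemma}

\begin{theorem}\label{structure}
The continuum $X$ has the following properties.
\begin{enumerate}
\item $\dim X=n$, and the retractions $r_{j}=\iota_{j}p_{j}:X\rightarrow P_{j}$ converge uniformly to the identity.
\item $X$ is an AANR with the shape of $T$. If $T$ is contractible, $X$ is an AAR.
\item $X$ is $LC^{n-2}$. If $T$ is contractible, $X$ is $(n-2)$-connected.
\item There are pairs of maps $X\rightarrow X$, arbitrarily close to the identity, with disjoint images.
\item $X$ is not $LC^{n-1}$.
\end{enumerate}

\begin{proof}
The space $X$ is an inverse limit of polyhedra of dimension $\leq n$, and it contains the $n$-cell $\iota_{1}(\Delta)$. Since $p_{j}r_{j}=p_{j}$, Assertion 1) follows from (\ref{small}).

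The bonding maps are homotopy equivalences, so $X$ has the shape of $T$. Suppose $X$ lies in a metric space $E$. Extend $p_{1}$ over a neighborhood $U$ of $X$; if $T$ is contractible, we may take $U=E$. Each $p_{j}$ is homotopic to $p_{1}$ followed by a section of $p_{1j}$. By the homotopy extension theorem, $p_{j}$ extends over the same $U$. Following this extension by $\iota_{j}$ gives a map $U\rightarrow X$ that extends $r_{j}$. This proves 2).

For 3) we use the following.\medskip

\noindent\textsc{Claim.} \emph{Let $B$ be a ball of dimension $\leq n-1$, let $\beta:\partial B\rightarrow X$ be a map, and let $\alpha_{i}:B\rightarrow K_{i}$ extend $p_{i}\beta$. Then $\beta$ has an extension $\overline{\beta}:B\rightarrow X$ with $d(p_{i}\overline{\beta},\alpha_{i})\leq4$.}

Triangulate $B$ so finely that $\alpha_{i}$ takes each simplex $\tau$ into the open star of a vertex. The smallest subcomplex $C(\tau)$ containing $\alpha_{i}(\tau)$ is then a cone on that vertex. It has diameter $\leq2$, and its preimage in $K_{i+1}$ is $(n-2)$-connected. Working up through the skeleta, extend $p_{i+1}\beta$ to a map $\alpha_{i+1}:B\rightarrow K_{i+1}$ taking each $\tau$ into the preimage of $C(\tau)$. Then $d(p_{i,i+1}\alpha_{i+1},\alpha_{i})\leq2$. Repeat this at every later level. For each $l$, the maps $p_{lm}\alpha_{m}$ converge uniformly as $m\rightarrow\infty$, and the limits define $\overline{\beta}$.\medskip

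Given $x\in X$, let $V$ be the preimage under $p_{i}$ of the open star of a vertex, chosen so that $x\in V$. By the claim, each sphere of dimension $\leq n-2$ in $V$ contracts in $\{z\mid d_{i}(z,x)\leq6\}$. With (\ref{small}), this shows that $X$ is $LC^{n-2}$. If $K_{1}$ is contractible, the claim applies to every $\beta$, with $i=1$.

To prove 4), take $D$ as in Lemma \ref{double} for a large $j$. Choose a projection $b=ep_{l}:X\rightarrow D$ with $d(q_{1}b,p_{j})\leq1$, and a section $s$ of $e$. For $t=0,1$, put $F_{t}=\iota_{l}\,s\,s_{t}\,p_{j}$. Then $qbF_{t}=(p_{j},t)$. Hence $F_{0}$ and $F_{1}$ have disjoint images, and $d(p_{j}F_{t},p_{j})\leq1$.

Lastly, suppose $X$ is $LC^{n-1}$. Identify $\Delta$ with $\iota_{1}(\Delta)$, and let $c$ be an interior point of this cell. By 4), there are maps arbitrarily close to the identity that miss $c$. In an $LC^{n-1}$ compactum, close maps of an $(n-1)$-sphere are joined by a small homotopy. So $\partial\Delta$ contracts in a compact subset of $X-c$. For large $l$, the image of that subset in $K_{l}$ misses $p_{l}(c)$. Together with the embedded cell $p_{l}(\Delta)$, this contraction gives an $n$-cycle in $K_{l}$. Its image in $H_{n}(K_{l},K_{l}-p_{l}(c))$ is the class of $p_{l}(\Delta)$, which is non-zero because $\dim K_{l}=n$. But $H_{n}(K_{l})\cong H_{n}(T)=0$, a contradiction.
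\end{proof}
\end{theorem}

\section{Homogeneous examples in all dimensions $n\geq2$}

The goal of this section is to show that $X$ is homogeneous. Proposition \ref{conjugate} reduces this to finding projections that take a prescribed value at a prescribed point $x$. A morphism to $K_{j}$ must have a section, and we will need to keep that section away from $x$. Lemma \ref{double} makes this possible, since it provides two disjoint sections to choose from.

\begin{proposition}\label{move}
Let $i<j$, and let $x,y\in X$ satisfy $d_{i}(x,y)\leq1$. Then there is a homeomorphism $h:X\rightarrow X$ such that
\begin{enumerate}
\item $d_{i}(h(z),z)\leq8$ for all $z\in X$,
\item $d_{j}(h(x),y)\leq3$, and
\item $d_{j}(h(z),z)\leq4$ whenever $d_{i}(z,x)>4$.
\end{enumerate}

\begin{proof}
Write $K=K_{j}$. For each full subcomplex $A$ of $K$, let $\lambda_{A}:K\rightarrow I$ be the simplicial map taking the vertices of $A$ to $0$ and all other vertices to $1$. Consider the convex cells
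\[
\left(\sigma\cap\lambda_{A}^{-1}(I')\right)\times I''\subseteq K\times I,
\]
where $\sigma$ is a simplex, $A$ is a full subcomplex, and $I',I''$ are closed intervals (possibly points) with end points in $\{0,\frac13,\frac23,1\}$. Triangulate $K\times I$ so that all of these finitely many cells are subcomplexes, and apply Lemma \ref{double}. By Lemma \ref{connective},
\begin{equation}\label{unions}
\text{the preimage under }q\text{ of a contractible union of these cells is }(n-2)\text{-connected.}
\end{equation}
Subdivide $D$ so that $q_{2}$ and all the functions $\lambda_{A}q_{1}$ vary by less than $\frac16$ on sets of diameter $\leq1$.

Choose a projection $b:X\rightarrow D$ with $d(q_{1}b,p_{j})\leq1$, and let $\xi=q_{1}b(x)$. Interchanging the ends of $I$ if necessary, we may assume that $q_{2}b(x)\geq\frac12$. Let $v$ be a vertex of the carrier of $p_{j}(y)$.\medskip

\noindent\textsc{Claim 1.} \emph{There is a contractible full subcomplex $A$ of $K$, containing $\xi$ and $v$, whose vertices are taken by $p_{ij}$ to within $2$ of $p_{i}(x)$.}

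Let $J$ be the union of the simplices of $K_{i}$ that meet a path of length $\leq1$ from $p_{i}(x)$ to $p_{i}(y)$. Let $J'$ be the union of $p_{ij}^{-1}(J)$ with the simplices of $K$ that meet a path of length $\leq1$ from $p_{j}(x)$ to $\xi$. Then $J'$ is a connected subcomplex containing $v$ and the carrier $\tau$ of $\xi$. Its image under $p_{ij}$ lies within $2$ of $p_{i}(x)$.

Among the edge paths of $K$ from a vertex of $\tau$ to $v$, all of whose vertices lie in $J'$, choose a shortest one $v_{0},\dots,v_{r}$. Let $A$ be the full subcomplex spanned by $\tau$ and this path. If $r=0$, then $A=\tau$. Otherwise, by minimality, non-consecutive vertices of the path are not adjacent, and no $v_{l}$ with $l\geq2$ is adjacent to a vertex of $\tau$. Since $K$ is flag, $A$ consists of $\tau$, the cone from $v_{1}$ over a face of $\tau$, and the path from $v_{1}$ to $v$. So $A$ is contractible.\medskip

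Put $\lambda=\lambda_{A}$, $N=\lambda^{-1}[0,\frac13]$ and $Z=\lambda^{-1}[0,\frac23]$. Both $N$ and $Z$ deformation retract to $A$, and $p_{ij}(Z)$ lies within $\frac52$ of $p_{i}(x)$. Write $Z\times I=U_{0}\cup Y_{0}$, where
\[
U_{0}=N\times\left[\tfrac13,1\right],\qquad
Y_{0}=\left(Z\times\left[0,\tfrac13\right]\right)\cup\left(\lambda^{-1}\left[\tfrac13,\tfrac23\right]\times I\right).
\]
Pushing down in the $I$-direction shows that $U_{0}$, $Y_{0}$ and $U_{0}\cap Y_{0}$ are contractible. Let $U=q^{-1}(U_{0})$ and $Y=q^{-1}(Y_{0})$. By (\ref{unions}), $U$, $Y$ and $U\cap Y$ are $(n-2)$-connected.

Since $Z$ is contractible, there is a PL map $\Psi:K\times I\rightarrow K$ with
\[
\Psi(u,t)=u\ \text{ if }t=0\text{ or }\lambda(u)\geq\tfrac23,\qquad\Psi(U_{0})=\{v\},\qquad\Psi(Z\times I)\subseteq Z.
\]
Put $\psi=\Psi q:D\rightarrow K$. For $S\subseteq D$, let $\Gamma(S)\subseteq D\times K$ be the graph of $\psi|_{S}$. Define
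\[
R=\Gamma(D)\cup(Y\times Z)\subseteq D\times K.
\]

\noindent\textsc{Claim 2.} \emph{The coordinate maps $R\rightarrow D$ and $R\rightarrow K$ are connective.}

Each point-inverse of the first map is a point or a copy of $Z$, so Lemma \ref{connective} applies. For the second, let $\sigma$ be a simplex of $K$, and let $C$ be the convex set $\sigma\cap Z$. If $C$ is empty, the preimage of $\sigma$ is $\Gamma(q_{1}^{-1}(\sigma))$, which is $(n-2)$-connected.

Otherwise, the preimage is obtained from the $(n-2)$-connected set $Y\times C$ by adding at most two pieces, disjoint from each other.
\begin{itemize}
\item If $\sigma$ meets $\lambda^{-1}[\frac23,1]$, add $\Gamma\left(q_{1}^{-1}(\sigma\cap\lambda^{-1}[\frac23,1])\right)$ along $\Gamma\left(q_{1}^{-1}(\sigma\cap\lambda^{-1}(\frac23))\right)$.
\item If $v\in\sigma$, add $\Gamma(U)$ along $\Gamma(U\cap Y)$.
\end{itemize}
By (\ref{unions}), each piece is $(n-2)$-connected and is attached along an $(n-2)$-connected set. So the union is $(n-2)$-connected, and the claim follows.\medskip

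The polyhedron $R$ deformation retracts to $\Gamma(D)$, which is a copy of $D$. On $\Gamma(D)$ the coordinate maps are the identity and $\psi$. Moreover, $\psi s_{0}=\mathrm{id}_{K}$ and $s_{0}$ is a homotopy equivalence, so $\psi$ is a homotopy equivalence with a PL section. Corollary \ref{realize} now gives a model $W$ and morphisms $f:W\rightarrow D$ and $g:W\rightarrow K$ with $(f(w),g(w))\in R$ for all $w\in W$.

Choose a projection $c:X\rightarrow W$ with $d(fc,b)\leq1$. Put $a=gc$ and $a'=q_{1}fc$. Then $d(a',p_{j})\leq\frac32$. By the definition of $R$, for each $z\in X$,
\begin{equation}\label{dichotomy}
\text{either }a(z)=a'(z)\text{, or both }a(z)\text{ and }a'(z)\text{ lie in }Z.
\end{equation}
At the point $b(x)$ we have $\lambda q_{1}=0$ and $q_{2}\geq\frac12$. So at $fc(x)$ we have $\lambda q_{1}<\frac16$ and $q_{2}>\frac13$. Thus $fc(x)\in U-Y$, and hence $a(x)=v$.

By Proposition \ref{conjugate}, there is a homeomorphism $h$ with $d(p_{j}h,a)\leq2$. Assertion 2) follows, since $v$ is within $1$ of $p_{j}(y)$. The set $p_{ij}(Z)$ has diameter $\leq5$, so (\ref{dichotomy}) gives $d_{i}(h(z),z)\leq1+5+\frac34$, which proves 1). If $a'(z)\in Z$, then $d_{i}(z,x)\leq\frac52+\frac34<4$. For all other $z$ we have $a(z)=a'(z)$, and so $d_{j}(h(z),z)\leq2+\frac32$. This proves 3).
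\end{proof}
\end{proposition}

We can now prove our main result.

\begin{theorem}\label{main}
Let $n\geq2$, and let $T$ be a connected compact polyhedron of dimension less than $n$. Then there is an $n$-dimensional continuum $X$ such that
\begin{enumerate}
\item $X$ is strongly $k$-homogeneous for every $k\geq1$,
\item $X$ admits retractions, arbitrarily close to the identity, onto polyhedra that deformation retract to a copy of $T$,
\item $X$ is an AANR with the shape of $T$, and
\item $X$ is $LC^{n-2}$ but not $LC^{n-1}$.
\end{enumerate}

\begin{proof}
By Theorem \ref{structure}, only 1) remains. Let $\mathcal{F}_{k}$ be the space of $k$-tuples of distinct points of $X$, with the maximum metric. Fix $\mathbf{x}\in\mathcal{F}_{k}$. Choose $\varepsilon_{0}>0$ so small that the closed $3\varepsilon_{0}$-ball $\mathcal{C}$ about $\mathbf{x}$ in $X^{k}$ lies in $\mathcal{F}_{k}$.\medskip

\noindent\textsc{Claim 1.} \emph{For each $\varepsilon>0$ there is a $\delta(\varepsilon)\in(0,\varepsilon)$ with the following property. If $\mathbf{u},\mathbf{v}\in\mathcal{C}$ are within $\delta(\varepsilon)$ of each other, then there are $\varepsilon$-homeomorphisms of $X$ taking $\mathbf{u}$ arbitrarily close to $\mathbf{v}$.}

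By (\ref{small}), we may choose $i$ so that $d_{i}\leq8k$ implies $\dist<\varepsilon$, and so that distinct entries of any tuple in $\mathcal{C}$ are more than $6$ apart in $d_{i}$. Choose $\delta(\varepsilon)$ so that $\dist<\delta(\varepsilon)$ implies $d_{i}\leq\frac12$. Let $j$ be any index with $(4k+3)2^{i-j}\leq\frac12$.

For $l=1,\dots,k$ in turn, apply Proposition \ref{move} to the current position of $u_{l}$ and the point $v_{l}$. Inductively, the entries not yet treated have moved at most $4k$ in $d_{j}$, and those already treated are within $4k+3$ of their targets in $d_{j}$. So at step $l$ the hypothesis of the proposition holds, and its third assertion applies to all the other entries. The composition moves each point at most $8k$ in $d_{i}$, and takes each $u_{l}$ to within $4k+3$ of $v_{l}$ in $d_{j}$. Since $j$ can be arbitrarily large, the claim follows from (\ref{small}).\medskip

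\noindent\textsc{Claim 2.} \emph{The orbit of $\mathbf{x}$ under the homeomorphism group of $X$ is a neighborhood of $\mathbf{x}$.}

This is a standard inductive convergence argument. Give the group the complete metric $\rho(g,h)=\dist(g,h)+\dist(g^{-1},h^{-1})$. For a homeomorphism $g$ and $m\geq0$, choose $\varepsilon(g,m)\leq2^{-m}\varepsilon_{0}$ so that $\rho(\theta g,g)<2^{-m}$ for every $\varepsilon(g,m)$-homeomorphism $\theta$. Abbreviate $\delta(\varepsilon(g,m))$ to $\delta(g,m)$.

Suppose $\dist(\mathbf{x},\mathbf{y})<\delta(\mathrm{id},0)$, and let $g_{0}=h_{0}=\mathrm{id}$. Assume inductively that $\dist(g_{m}\mathbf{x},h_{m}\mathbf{y})<\delta(g_{m},m)$. By Claim 1, we may follow $g_{m}$ by an $\varepsilon(g_{m},m)$-homeomorphism to get $g_{m+1}$ with
\[
\dist(g_{m+1}\mathbf{x},h_{m}\mathbf{y})<\delta(h_{m},m).
\]
Then we may follow $h_{m}$ by an $\varepsilon(h_{m},m)$-homeomorphism to get $h_{m+1}$ with
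\[
\dist(g_{m+1}\mathbf{x},h_{m+1}\mathbf{y})<\delta(g_{m+1},m+1).
\]
All of these tuples stay in $\mathcal{C}$. The sequences $(g_{m})$ and $(h_{m})$ are Cauchy, and their limits are homeomorphisms $g$ and $h$ with $g\mathbf{x}=h\mathbf{y}$. This proves the claim.\medskip

Thus all orbits in $\mathcal{F}_{k}$ are open. Since $X$ is connected, the case $k=1$ shows that $X$ is homogeneous. By Krupski \cite{Kr}, an $n$-dimensional homogeneous continuum is not separated by any closed set of dimension $\leq n-2$. As $X$ is a locally connected continuum, the complement of each finite set is therefore path connected. Moving one entry at a time, we can join any two tuples in $\mathcal{F}_{k}$ to a third that shares no point with either. So $\mathcal{F}_{k}$ is connected, and it is a single orbit.
\end{proof}
\end{theorem}

\begin{corollary}\label{AAR}
For every $n\geq2$, there is an $n$-dimensional homogeneous AAR. It may be chosen so that it is strongly $k$-homogeneous for all $k$, is an absolute extensor for metric spaces of dimension $\leq n-1$, has the fixed point property, and contains every contractible polyhedron of dimension $\leq n$ as a retract.

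\begin{proof}
Take $T$ to be a point. By Theorem \ref{structure}, $X$ is an AAR that is $(n-2)$-connected and $LC^{n-2}$. The Kuratowski--Dugundji theorem \cite[Ch.~V]{Hu} says that these last two conditions imply the stated extension property.

Given $F:X\rightarrow X$, the map $r_{j}F$ has a fixed point in the contractible polyhedron $P_{j}$. A cluster point of these fixed points is fixed by $F$.

Lastly, let $L$ be a contractible polyhedron of dimension $\leq n$, with a flag triangulation. The constant maps from $L$ and from $K_{1}$ to a point are morphisms. So Proposition \ref{generic} gives a projection $X\rightarrow L$, and every projection has a section.
\end{proof}
\end{corollary}

\begin{remark}
Toru\'nczyk \cite{To} proved that a compact AR is a Hilbert cube if its identity map can be approximated by pairs of maps with disjoint images. By Theorem \ref{structure}, the $n$-dimensional AAR of Corollary \ref{AAR} satisfies this condition. So Toru\'nczyk's theorem does not extend to AARs, even homogeneous ones of high local connectivity.
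\end{remark}

\begin{remark}
Suppose $n\geq2$ and $Y$ is an $n$-dimensional $LC^{n-1}$ compactum of trivial shape. The $n$-dimensional \v Cech homology of each closed subset injects into that of $Y$, and so vanishes. By Hurewicz's local theorem \cite{Hur}, $Y$ is $LC^{n}$; hence it is an AR. Thus an $n$-dimensional homogeneous AAR that is $LC^{n-1}$ is the same thing as an $n$-dimensional counterexample to Conjecture \ref{AR-conj}. We do not know whether one exists in any dimension.
\end{remark}

\begin{thebibliography}{Hur}

\bibitem[BK]{BK} A. Barto\v s and W. Kubi\'s, \emph{Hereditarily indecomposable continua as generic mathematical structures}, Selecta Math. (N.S.) \textbf{32} (2026), no. 1; arXiv:2208.06886.

\bibitem[Be]{Be} M. Bestvina, \emph{Characterizing $k$-dimensional universal Menger compacta}, Mem. Amer. Math. Soc. \textbf{71} (1988), no. 380.

\bibitem[BB]{BB} R. H. Bing and K. Borsuk, \emph{Some remarks concerning topologically homogeneous spaces}, Ann. of Math. \textbf{81} (1965), 100--111.

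\bibitem[Bre]{Bre} G. E. Bredon, \emph{Generalized manifolds, revisited}, Topology of Manifolds (Athens, Ga., 1969), Markham, Chicago, 1970, 461--469.

\bibitem[Br1]{Br1} J. L. Bryant, \emph{Homogeneous ENR's}, Topology Appl. \textbf{27} (1987), 301--306.

\bibitem[Br2]{Br2} J. L. Bryant, \emph{Reflections on the Bing--Borsuk conjecture}, Abstracts of the 19th Annual Workshop in Geometric Topology, 2002, 2--3.

\bibitem[tD]{tD} T. tom Dieck, \emph{Algebraic Topology}, European Mathematical Society, Z\"urich, 2008.

\bibitem[Gu]{Gu} C. R. Guilbault, \emph{A solution to de Groot's absolute cone conjecture}, Topology \textbf{46} (2007), 89--102.

\bibitem[HR]{HR} D. M. Halverson and D. Repov\v s, \emph{The Bing--Borsuk and the Busemann conjectures}, Math. Commun. \textbf{13} (2008), 163--184.

\bibitem[Hu]{Hu} S.-T. Hu, \emph{Theory of Retracts}, Wayne State University Press, Detroit, 1965.

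\bibitem[Hur]{Hur} W. Hurewicz, \emph{Homotopie, Homologie und lokaler Zusammenhang}, Fund. Math. \textbf{25} (1935), 467--485.

\bibitem[IS]{IS} T. Irwin and S. Solecki, \emph{Projective Fra\"iss\'e limits and the pseudo-arc}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3077--3096.

\bibitem[Kr]{Kr} P. Krupski, \emph{Homogeneity and Cantor manifolds}, Proc. Amer. Math. Soc. \textbf{109} (1990), 1135--1142.

\bibitem[Mio]{Mio} J. Mioduszewski, \emph{Mappings of inverse limits}, Colloq. Math. \textbf{10} (1963), 39--44.

\bibitem[No]{No} H. Noguchi, \emph{A generalization of absolute neighborhood retracts}, K\=odai Math. Sem. Rep. \textbf{5} (1953), 20--22.

\bibitem[PS]{PS} A. Panagiotopoulos and S. Solecki, \emph{A combinatorial model for the Menger curve}, J. Topol. Anal. \textbf{14} (2022), 203--229.

\bibitem[Sm]{Sm} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. \textbf{8} (1957), 604--610.

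\bibitem[To]{To} H. Toru\'nczyk, \emph{On CE-images of the Hilbert cube and characterization of $Q$-manifolds}, Fund. Math. \textbf{106} (1980), 31--40.

\bibitem[Va1]{Va1} V. Valov, \emph{Local homological properties and cyclicity of homogeneous ANR compacta}, arXiv:1605.03263.

\bibitem[Va2]{Va2} V. Valov, \emph{Homogeneous locally compact spaces}, arXiv:2401.00341.

\end{thebibliography}
\end{document}
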